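\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\lcm}{lcm}

\title[The number of progression-free sets]{The number of progression-free sets for almost all $n$, and for long progressions}
\author{Claude}
\date{Autonomous unpublished manuscript}

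\begin{document}

\begin{abstract}
Let $r_k(n)$ be the largest size of a subset of $\{1,\dots,n\}$ with no $k$-term arithmetic progression. Cameron and Erd\H{o}s asked whether there are $2^{(1+o(1))r_k(n)}$ such subsets. Morris, Ortega and Ru\'e proved this for $k\geq5$ along an infinite sequence of $n$. We prove it for every $k\geq3$ and all $n$ outside a set of logarithmic density zero, with the $o(1)$ term at most $(\log n)^{-1/2+o(1)}$. We also show that for every $k$ and every $n$ the number is at most $2^{(1+C/\log k)r_k(n)}$, where $C$ is an absolute constant.

The first result extends to all translation-invariant systems with a Behrend-type lower bound, including corners. For fixed $k$ and all $n$ the question remains open. We answer it under a mild regularity assumption on $r_k$, and we disprove its analogue in certain nearly cyclic groups.
\end{abstract}
\maketitle

\section{Introduction}

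If the largest set avoiding some configuration has $r$ elements, then its subsets give $2^r$ sets avoiding that configuration. A basic problem in extremal combinatorics is to decide when this bound has the correct exponent. The answer depends on the configuration. For instance, the largest Sidon subset of $[n]=\{1,\dots,n\}$ has size $(1+o(1))\sqrt n$, whereas Yang \cite{Yang} has recently shown that there are $2^{(\frac12\log_25+o(1))\sqrt n}$ Sidon subsets. In this paper we study the problem for configurations whose extremal sets have nearly full size, with arithmetic progressions of length $k$, or $k$-APs, as the main example.

\subsection{Counting sets without arithmetic progressions}
Let $F_k(n)$ be the number of $k$-AP-free subsets of $[n]$, let $r_k(n)$ be the largest size of one, and define $\eps_k(n)\geq0$ by
\[
F_k(n)=2^{(1+\eps_k(n))r_k(n)}.
\]
The constructions of Behrend \cite{Behrend} and Rankin \cite{Rankin} give
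\begin{equation}\label{eq:rankin}
r_k(n)\geq n\exp\big(-C_k(\log n)^{\kappa}\big),\qquad \kappa=1/\lceil\log_2k\rceil .
\end{equation}
Despite much recent progress on upper bounds \cite{KM,OpenAI,Raghavan}, the order of magnitude of $r_k(n)$ is unknown. The following question is due to Cameron and Erd\H{o}s \cite{CE}.

\begin{question}\label{q:CE}
For fixed $k\geq3$, does $\eps_k(n)$ tend to $0$?
\end{question}

Balogh, Liu and Sharifzadeh \cite{BLS} showed that $\eps_k(n)$ is bounded along an infinite sequence. The closest work to ours is the following improvement.

\begin{theorem}[Morris, Ortega and Ru\'e \cite{MOR}]
For $k\geq5$ we have $\liminf_n\eps_k(n)=0$. For $k\geq3$ we have $\sup_n\eps_k(n)<\infty$.
\end{theorem}

Those authors ask whether the first statement holds for $k=3,4$, whether it holds for all $n$, and whether the bound in the second can be made independent of $k$. Our first theorem answers the first of these questions, and the second for almost all $n$. A set $S$ of positive integers has \emph{logarithmic density one} if $\sum_{n\in S,\,n\leq W}1/n\sim\log W$ as $W\to\infty$.

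\begin{theorem}\label{thm:kap_almost}
Let $k\geq3$ and $\kappa=1/\lceil\log_2k\rceil$. For all $n$ in a set of logarithmic density one,
\[
\eps_k(n)\leq(\log n)^{\kappa-1}(\log\log n)^2 .
\]
Moreover, for all integers $N\geq1$ and $W\geq3$,
\[
\sum_{N<n\leq WN}\frac{\eps_k(n)}{n}\lesssim(\log W)^{\kappa}\log\log(WN).
\]
\end{theorem}

The second estimate shows that good values of $n$ are never far apart. For example, for every large $N$ there is an $n$ between $N$ and $N\exp((\log\log N)^3)$ with $\eps_k(n)\lesssim(\log\log N)^{-1/2}$.

Our second theorem has no exceptional values of $n$. It answers the third question, and shows that the constant in the exponent in fact tends to $1$.

\begin{theorem}\label{thm:kap_long}
There is an absolute constant $C$ such that, for all $k\geq3$ and $n\geq1$,
\[
2^{r_k(n)}\leq F_k(n)\leq2^{(1+C/\log k)\,r_k(n)} .
\]
\end{theorem}

For fixed $k$, we obtain the conjectured bound for every $n$ if the extremal density is measured on a slightly shorter interval.

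\begin{theorem}\label{thm:kap_shift}
Fix $k\geq3$, and let $Q=Q(n)$ be integers with $Q/\log n\to\infty$. Then
\[
r_k(n)\leq\log_2F_k(n)\leq(1+o(1))\,Q\,r_k(\lceil n/Q\rceil).
\]
In particular, Question \ref{q:CE} has a positive answer if $r_k(n)\sim ne^{-g(\log n)}$ for some eventually concave function $g$.
\end{theorem}

Thus an asymptotic formula of any of the usual shapes would settle the question. This includes the shape $n\exp(-\sqrt{\log n})$, which is singled out in \cite{MOR} as an obstacle to the method there. We do not answer Question \ref{q:CE} unconditionally for all $n$. Section \ref{sec:remarks} discusses what is missing.

\subsection{Counting sets free of arithmetic configurations}
Theorems \ref{thm:kap_almost} and \ref{thm:kap_shift} are special cases of results stated in Section \ref{sec:statements}. We record two further consequences here.

A \emph{copy} of a finite set $X\subset\bZ^d$ is a set $b+\lambda X$ with $b\in\bR^d$ and $\lambda\in\bR\setminus\{0\}$. It is \emph{positive} if $\lambda>0$.

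\begin{theorem}\label{thm:multi}
Let $X\subset\bZ^d$ be finite with $|X|\geq3$. Forbid either all copies of $X$ or only the positive ones, and let $r_X(n)$ be the largest size of a subset of $[n]^d$ with no forbidden copy. The number of such subsets is $2^{O(r_X(n))}$ for all $n$, and it is $2^{(1+o(1))r_X(n)}$ along a set of $n$ of logarithmic density one.
\end{theorem}

In \cite{MOR} the sharp exponent is obtained for $|X|\geq5$ and infinitely many $n$, which excludes corners. The bound for all $n$ is proved there when all copies are forbidden, and the case of positive copies is left open. For positive copies, Behague, Hyde, Morrison, Noel and Wright \cite{BHMNW} had proved it for infinitely many $n$.

Following Shapira \cite{Shapira}, a \emph{$(k,h)$-matrix} is an integer matrix with $k$ columns, entries in $[-h,h]$ and row sums zero. Below, a solution is trivial if all its variables are equal, and $r(n)$ is the largest size of a subset of $[n]$ with only trivial solutions.

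\begin{theorem}\label{thm:equations}
In each of the following cases, the number of subsets of $[n]$ with only trivial solutions is $2^{(1+o(1))r(n)}$ along a set of $n$ of logarithmic density one.
\begin{enumerate}
\item[(i)] The equation $a_1x_1+\dots+a_{k-1}x_{k-1}=(a_1+\dots+a_{k-1})x_k$, where $k\geq3$ and the $a_i$ are positive integers.
\item[(ii)] The system $Ax=0$, for all but a $c(k)/h$ fraction of the $(k,h)$-matrices $A$ with $k-t+1$ rows, where $h,k,t\geq3$ and $\binom t2\leq k$.
\end{enumerate}
\end{theorem}

The counterpart of (ii) in \cite{MOR} requires $\binom{t+2}{4}\leq k$ and gives infinitely many $n$.

\subsection{Further context and main tools}
The proofs in \cite{BLS,MOR} combine hypergraph containers \cite{BMS,ST} with supersaturation results obtained by sampling subprogressions, an idea that goes back to Varnavides \cite{Var}. To get the sharp exponent, \cite{MOR} applies a container theorem once and needs the density $r_k(n)/n$ to be nearly constant between $ne^{-\sqrt{\log n}}$ and $n$. This is the source of the restriction $k\geq5$. We first reduce to containers of size a large multiple of $r_k(n)$, and only then use a precise estimate. The density then has to be nearly constant only over a polylogarithmic range.

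For Theorem \ref{thm:kap_long} we also need a counting theorem whose constants do not depend on the size of the edges. This is Theorem \ref{thm:count}, which we prove from scratch. Its container step is a variant of the hard-core container algorithm of Campos and Samotij \cite{CS}, and its recursion plays the role of the iteration of Morris and Saxton \cite{MS}. Inside a container we use the occupancy method of Davies, Jenssen, Perkins and Roberts \cite{DJPR}. On the arithmetic side, we take from \cite{BLS} the use of prime common differences, and from \cite{MOR} the use of Ruzsa's product inequality \cite{Ruzsa} to control all $n$. We replace the passage to $\bZ/p\bZ$ in \cite{MOR} by rounding a random real progression. This preserves order, and for long progressions it loses almost nothing.

Yang \cite{Yang} obtains sharp exponents in several other problems by deferring some constraints until after the containers are built. That paper also announces an outline of an application to $k$-AP-free sets. We have not seen the details of that outline, and claim no priority for anything it contains.

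\subsection{Notation}
We write $f\lesssim g$ or $f=O(g)$ if $f\leq Cg$ for a constant $C$. This constant may depend on the forbidden configuration and on the constants in our hypotheses, except in Section \ref{sec:long}, where it is absolute. Logarithms without a subscript are natural. We write $\{u\}$ for the fractional part of a real number $u$, and apply $\lfloor\cdot\rfloor$ to vectors coordinatewise. A set of vertices in a hypergraph is \emph{independent} if it contains no edge, and $\alpha(S)$ is the largest size of an independent subset of $S$.

\section{Main theorem statements}\label{sec:statements}

We use the framework of \cite{MOR}, enlarged to allow order constraints.

\begin{definition}
Let $d\geq1$ and $k\geq2$. A \emph{system} $A$ in the variables $x_1,\dots,x_k\in\bR^d$, where $x_i=(x_i^1,\dots,x_i^d)$, consists of
\begin{itemize}
\item finitely many equations $\sum_{i,j}a_i^jx_i^j=0$ with integer coefficients, each satisfying $\sum_ia_i^j=0$ for every $j$, and
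\item a possibly empty list of constraints of the form $x_i^j\leq x_{i'}^j$.
\end{itemize}
A solution is \emph{trivial} if $x_1=\dots=x_k$, and a set is \emph{$A$-free} if it contains only trivial solutions. Let $F_A(n)$ be the number of $A$-free subsets of $[n]^d$, let $r_A(n)$ be the largest size of one, and define $\eps_A(n)\geq0$ by $F_A(n)=2^{(1+\eps_A(n))r_A(n)}$.
\end{definition}

The solutions of a system are invariant under translations and positive dilations. Our basic hypothesis is the polynomial bound
\begin{equation}\label{eq:poly}
r_A(n)\gtrsim n^{d-\theta}\qquad\text{for some }0<\theta<\frac1{k-1}.
\end{equation}

\begin{theorem}\label{thm:all}
Let $A$ be a system satisfying \eqref{eq:poly}.
\begin{enumerate}
\item[(i)] For all $n\geq1$ we have $\log_2F_A(n)\lesssim r_A(n)$.
\item[(ii)] There is $c>0$ such that, for all integers $n\geq3$ and $Q\geq\log n$,
\[
\log_2F_A(n)\leq\left(1+O\left(\Big(\frac{\log n}{Q}\Big)^{c}\right)\right)Q^d\,r_A(\lceil n/Q\rceil).
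\]
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:average}
Let $A$ be a system satisfying \eqref{eq:poly}. For all integers $N\geq1$ and $W\geq3$,
\[
\sum_{N<n\leq WN}\frac{\eps_A(n)}{n}\lesssim\left(1+\log\frac{W^d}{r_A(W)}\right)\log\log(WN).
\]
\end{theorem}

\begin{corollary}\label{cor:almost}
Let $A$ be a system.
\begin{enumerate}
\item[(i)] If $r_A(n)\geq n^{d-o(1/\log\log n)}$, then $\eps_A(n)\to0$ along a set of logarithmic density one.
\item[(ii)] If $r_A(n)\geq n^d\exp(-O((\log n)^{\kappa}))$ for some $0<\kappa<1$, then
$\eps_A(n)\leq(\log n)^{\kappa-1}(\log\log n)^2$ on a set of logarithmic density one.
\end{enumerate}
\end{corollary}

For comparison, the two general theorems of \cite{MOR} assume the hypothesis of Corollary \ref{cor:almost}(ii). They give $\liminf\eps_A(n)=0$ when $\kappa<1/2$, and Theorem \ref{thm:all}(i) when $\kappa<1$.

Section \ref{sec:tools} contains the counting theorem for hypergraphs. Theorems \ref{thm:all} and \ref{thm:kap_long} are proved in Section \ref{sec:all}, and Theorem \ref{thm:average} and its corollary in Section \ref{sec:almost}. The remaining results of the introduction are deduced in Section \ref{sec:applications}.

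\section{Tools}\label{sec:tools}

Given a system $A$, we write $r=r_A$, and set $r(x)=r(\lceil x\rceil)$ for real $x>0$. We fix a positive integer $s$ such that, in each equation of $A$, the absolute values of the coefficients sum to at most $s$. The following inequalities are standard (see \cite{Ruzsa,MOR}). We include the proof because of the order constraints.

\begin{lemma}\label{lem:growth}
For real $x>0$ and integer $u\geq1$ we have $r(ux)\leq u^dr(x)$. For real $x,y\geq1$ we have $r(x)r(y)\leq(4s)^dr(xy)$.
\end{lemma}

\begin{proof}
The first inequality holds because $[\lceil ux\rceil]^d$ is covered by $u^d$ translates of $[\lceil x\rceil]^d$.

For the second, let $u=\lceil x\rceil$ and $v=\lceil y\rceil$, and take $A$-free sets $B\subset\{0,\dots,u-1\}^d$ and $B'\subset\{0,\dots,v-1\}^d$ of maximum size. Suppose that the points $svb_i+b_i'$, with $b_i\in B$ and $b_i'\in B'$, form a solution. In each equation the $b_i$ contribute a multiple of $sv$, and the $b_i'$ contribute less than $sv$ in absolute value. Hence both contributions vanish. The $b_i$ also inherit the order constraints, so they form a solution and are all equal. The $b_i'$ then form a solution, so they too are all equal. Therefore $sv\cdot B+B'$ is $A$-free, and $r(x)r(y)\leq r(suv)\leq r(4sxy)\leq(4s)^dr(xy)$.
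\end{proof}

\subsection{Pair covers}
In the rest of this section, $\cH$ is a hypergraph on a finite set $V$ whose edges have between $2$ and $k$ vertices. We measure supersaturation by the following relaxation of the independence number, which is close in spirit to the covers used in \cite{CS,MOR}.

\begin{definition}
A \emph{pair cover} of $B\subset V$ is a family $G$ of two-element subsets of $B$ such that every edge of $\cH$ inside $B$ contains a member of $G$. For real $K\geq1$, let
\[
R(K)=\max\big\{|B|-|G|/K\colon B\subset V,\ G\text{ is a pair cover of }B\big\}.
\]
\end{definition}

The function $R$ is non-decreasing, and $R(K)\leq|V|$. We shall bound it by sampling.

\begin{lemma}\label{lem:sampling}
Let $\mu$ be a non-negative weight function on the subsets of $V$. Suppose that the sets containing any given vertex have total weight $1$, and that the sets containing any two given vertices have total weight at most $1/K$. Then $R(K)\leq\sum_S\mu(S)\alpha(S)$.
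\end{lemma}

\begin{proof}
Let $G$ be a pair cover of $B$, and let $S\subset V$. Deleting from $B\cap S$ one vertex of each member of $G$ inside $S$ leaves an independent set. So $|B\cap S|-|G\cap2^S|\leq\alpha(S)$. Multiply by $\mu(S)$ and sum over $S$.
\end{proof}

\subsection{The hard-core model}
For disjoint sets $T,U\subset V$ and $\lambda>0$, put
\[
\cI(T,U)=\{Y\subset U\colon T\cup Y\text{ is independent}\},\qquad
Z_{T,U}(\lambda)=\sum_{Y\in\cI(T,U)}\lambda^{|Y|}.
\]
We write $Z=Z_{\varnothing,V}$, so that $Z(1)$ is the number of independent sets.

Suppose that $T$ is independent. The \emph{hard-core model} on $(T,U)$ at fugacity $\lambda$ is the random set $\mathbf Y$ that equals $Y\in\cI(T,U)$ with probability $\lambda^{|Y|}/Z_{T,U}(\lambda)$. A vertex $x\in U$ is \emph{free} for $Y$ if $Y\cup\{x\}\in\cI(T,U)$. Let $\Fr(Y)$ be the set of free vertices, and note that it contains $Y$. The sets for which $x$ is free are exactly the sets $Y_0$ and $Y_0\cup\{x\}$ with $Y_0\in\cI(T\cup\{x\},U\setminus\{x\})$. Hence
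\begin{equation}\label{eq:free}
\Pr(x\in\Fr(\mathbf Y))=(1+\lambda)\frac{Z_{T\cup\{x\},U\setminus\{x\}}(\lambda)}{Z_{T,U}(\lambda)}=\frac{1+\lambda}{\lambda}\Pr(x\in\mathbf Y).
\end{equation}
Summing over $x\in U$ gives
\begin{equation}\label{eq:derivative}
\E|\Fr(\mathbf Y)|=(1+\lambda)\,\frac{d}{d\lambda}\log Z_{T,U}(\lambda).
\end{equation}

The key observation is that the set of free vertices has a small pair cover on average.

\begin{lemma}\label{lem:occupancy}
For $0<\lambda\leq1$ and $M\geq1$,
\[
\E|\Fr(\mathbf Y)|\leq R\big(M(2/\lambda)^{k-1}\big)+\frac{|U|}{M}.
\]
\end{lemma}

\begin{proof}
For $Y\in\cI(T,U)$, let $\cM(Y)$ be the family of minimal sets $f\subset\Fr(Y)\setminus Y$ for which $T\cup Y\cup f$ is not independent. Each such $f$ has at least two elements, since its elements are free. If an edge $e$ lies inside $\Fr(Y)$, then $e\setminus Y$ contains a member of $\cM(Y)$. Choosing a pair from each member of $\cM(Y)$ therefore gives a pair cover of $\Fr(Y)$, and so
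\[
|\Fr(Y)|\leq R(K)+|\cM(Y)|/K\qquad\text{for all }K\geq1 .
\]
It now suffices to prove that $\E|\cM(\mathbf Y)|\leq(2/\lambda)^{k-1}|U|$.

For each $Y'\in\cI(T,U)$ and each $x\in U$ that is not free for $Y'$, fix an edge $e(Y',x)\subset T\cup Y'\cup\{x\}$. This edge contains $x$. Given a pair $(Y,f)$ with $f\in\cM(Y)$, choose $x\in f$ and put $f'=f\setminus\{x\}$ and $Y'=Y\cup f'$. By the minimality of $f$ we have $Y'\in\cI(T,U)$, and $x$ is not free for $Y'$. The edge $e=e(Y',x)$ lies in $T\cup Y\cup(f\cap e)$, so minimality also gives $f\subset e$.

Thus $(Y,f)$ is determined by $Y'$, $x$ and the subset $f'$ of $e(Y',x)\setminus\{x\}$, a set of at most $k-1$ elements. Since $\lambda^{|Y|}=\lambda^{|Y'|}\lambda^{-|f'|}$, we get
\[
\sum_{Y\in\cI(T,U)}\lambda^{|Y|}|\cM(Y)|\leq\sum_{Y'\in\cI(T,U)}\lambda^{|Y'|}\,|U|\,(1+1/\lambda)^{k-1}\leq Z_{T,U}(\lambda)\,|U|\,(2/\lambda)^{k-1}.\qedhere
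\]
\end{proof}

\subsection{Hypergraph containers}
The next lemma adapts the hard-core algorithm of \cite{CS}. We bound the total weight of the fingerprints $T$ by the partition function itself, so that $|V|$ does not appear.

\begin{lemma}\label{lem:containers}
For every $0<p\leq1$ there is a family $\cC$ of pairs $(T,U)$ of disjoint sets, with $T$ independent and $|U|\leq4R(4(2/p)^{k-1})$, such that for all $\lambda\geq p$,
\begin{equation}\label{eq:recursion}
\log Z(\lambda)\leq\log_2(2\lambda/p)\cdot\log Z(p)+\max_{(T,U)\in\cC}\log Z_{T,U}(\lambda).
\end{equation}
\end{lemma}

\begin{proof}
Start with the single pair $(\varnothing,V)$. Suppose that, for some current pair $(T,U)$, a vertex $x\in U$ is free with probability less than $1/2$ in the hard-core model on $(T,U)$ at fugacity $p$. Replace this pair by $(T,U\setminus\{x\})$ and, if $T\cup\{x\}$ is independent, by $(T\cup\{x\},U\setminus\{x\})$ as well. The process terminates because $U$ shrinks at each step. Let $\cC$ be the final family.

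For $(T,U)\in\cC$, Lemma \ref{lem:occupancy} with $M=4$ gives $|U|/2\leq R(4(2/p)^{k-1})+|U|/4$. This is the required bound on $|U|$.

At every stage, each independent set can be written in exactly one way as $T\cup Y$, with $(T,U)$ a current pair and $Y\in\cI(T,U)$. Hence
\begin{equation}\label{eq:partition}
Z(\lambda)=\sum_{(T,U)\in\cC}\lambda^{|T|}Z_{T,U}(\lambda)\qquad\text{for all }\lambda>0 .
\end{equation}
In particular, $\sum_{\cC}p^{|T|}\leq Z(p)$. Removing $x$ from $U$ cannot increase $Z_{T,U}(p)$, and by \eqref{eq:free}, moving $x$ to $T$ at least halves it. So $2^{|T|}\leq2^{|T|}Z_{T,U}(p)\leq Z(p)$ for every pair in $\cC$. For $\lambda\geq p$ it follows that
\[
\sum_{(T,U)\in\cC}\lambda^{|T|}=\sum_{(T,U)\in\cC}p^{|T|}\big(2^{|T|}\big)^{\log_2(\lambda/p)}\leq Z(p)^{1+\log_2(\lambda/p)}.
\]
Together with \eqref{eq:partition}, this gives \eqref{eq:recursion}.
\end{proof}

\begin{theorem}\label{thm:count}
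For each $0<\gamma<1$ there is a constant $C_\gamma$, depending only on $\gamma$, with the following property. Suppose that $R(K)\leq\rho K^{\gamma/(k-1)}$ for all $K\geq1$. Then, for every $M\geq1$,
\[
\log Z(1)\leq\int_{1/M}^1R\big(M(2/\lambda)^{k-1}\big)\frac{d\lambda}{1+\lambda}+C_\gamma\,\rho\,\frac{\log(2M)}{M^{1-\gamma}} .
\]
\end{theorem}

\begin{proof}
By the hypothesis, the pairs given by Lemma \ref{lem:containers} satisfy $|U|\leq32\rho p^{-\gamma}$. We also have the trivial bound $\log Z_{T,U}(\lambda)\leq\lambda|U|$.

We first bound $Z$ at small fugacities. Let
\[
\Psi=\sup_{0<\lambda\leq1}\lambda^{\gamma-1}\log Z(\lambda),
\]
which is at most $|V|$ and hence finite. Choose $L=L(\gamma)\geq1$ with $L^{\gamma-1}\log_2(2L)\leq1/2$. For $0<\lambda\leq1$, inequality \eqref{eq:recursion} with $p=\lambda/L$ gives
\[
\log Z(\lambda)\leq\log_2(2L)\,\Psi\,(\lambda/L)^{1-\gamma}+32\rho L^\gamma\lambda^{1-\gamma}\leq\big(\Psi/2+32\rho L^\gamma\big)\lambda^{1-\gamma}.
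\]
Therefore $\Psi\leq64L^\gamma\rho$.

Now apply \eqref{eq:recursion} with $\lambda=1$ and $p=1/M$. The first term on the right is at most $\Psi M^{\gamma-1}\log_2(2M)$. For $(T,U)\in\cC$, we use the trivial bound at fugacity $1/M$, and then integrate \eqref{eq:derivative} from $1/M$ to $1$ using Lemma \ref{lem:occupancy}. This gives
\[
\log Z_{T,U}(1)\leq\frac{|U|}{M}+\int_{1/M}^1R\big(M(2/\lambda)^{k-1}\big)\frac{d\lambda}{1+\lambda}+\frac{|U|}{M}.
\]
Since $|U|/M\leq32\rho M^{\gamma-1}$, the theorem follows.
\end{proof}

\section{Bounds for all $n$}\label{sec:all}

Fix a system $A$. From now on, $\cH$ is the hypergraph on $[n]^d$ whose edges are the underlying sets of the non-trivial solutions. These have between $2$ and $k$ elements, and $Z(1)=F_A(n)$.

\subsection{General systems}
We prove two bounds on $R(K)$. The first loses almost nothing in its constant, but it changes the scale by a logarithmic factor.

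\begin{proposition}\label{prop:primes}
There is an absolute constant $C_0$ such that, for all $n\geq3$ and $K,Q\geq1$,
\[
R(K)\leq(Q+C_0K\log n)^d\,r(n/Q).
\]
\end{proposition}

\begin{proof}
Let $\vartheta(P)$ be the sum of $\log q$ over the primes $q\leq P$. By Chebyshev's estimate there is $C_0\geq2$ with $\vartheta(P)\geq P/C_0$ for all $P\geq2$. Put $P=C_0K\log n$. For every prime $q\leq P$ and each of the $q^d$ cosets of $q\bZ^d$, give weight $\log q/\vartheta(P)$ to the intersection of that coset with $[n]^d$.

The sets containing a given point have total weight $1$. Two distinct points differ in some coordinate by an integer $\ell$ with $1\leq\ell<n$. The sets containing both therefore have total weight at most
\[
\sum_{q\mid\ell}\frac{\log q}{\vartheta(P)}\leq\frac{\log n}{\vartheta(P)}\leq\frac1K .
\]
By invariance under translations and dilations, a set $S$ arising from the prime $q$ has $\alpha(S)\leq r(n/q)$. Lemmas \ref{lem:sampling} and \ref{lem:growth} now give
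\[
R(K)\leq\max_{q\leq P}q^dr(n/q)\leq\max_{q\leq P}q^d\lceil Q/q\rceil^dr(n/Q)\leq(Q+P)^dr(n/Q).\qedhere
\]
\end{proof}

The second bound avoids the logarithm by using real common differences.

\begin{definition}
A measurable set $\Omega\subset\bR$ with a positive integer period is \emph{admissible} for $A$ if, whenever $u_1,\dots,u_k\in\Omega^d$ form a solution, so do $\lfloor u_1\rfloor,\dots,\lfloor u_k\rfloor$.
\end{definition}

\begin{proposition}\label{prop:rounding}
If $\Omega$ is admissible and has density $\omega>0$, then for all $n,K\geq1$,
\[
R(K)\leq\omega^{-d}\sup\big\{b^dr(n/b)\colon1\leq b\leq12K\omega^{-d}\big\}.
\]
\end{proposition}

\begin{proof}
Let $m$ be an integer period of $\Omega$, and put $D=6K\omega^{-d}\geq6$. For real $b\in[D,2D]$, $z\in[m]^d$ and $\beta\in[0,b)^d$, define
\[
S(b,z,\beta)=\big\{x\in[n]^d\colon x+z=\lfloor u\rfloor\text{ for some }u\in(\beta+b\bZ^d)\cap\Omega^d\big\}.
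\]
Choose $b$ and $z$ independently and uniformly at random, and apply Lemma \ref{lem:sampling} with
\[
\mu(S)=\omega^{-d}\,\E_{b,z}\operatorname{vol}\big\{\beta\in[0,b)^d\colon S(b,z,\beta)=S\big\}.
\]
We must estimate three quantities.

\emph{Single points.} For fixed $b$, $z$ and $x$, the set of $\beta$ with $x\in S(b,z,\beta)$ has the same volume as $\Omega^d\cap(x+z+[0,1)^d)$. This volume is at most $1$, and its average over $z$ is $\omega^d$. So the sets containing $x$ have total weight $1$.

\emph{Pairs.} Suppose that $x$ and $x'$ differ by $\ell\geq1$ in some coordinate. If both lie in $S(b,z,\beta)$, then $|bt-\ell|<1$ for some positive integer $t$. This forces $\ell>D-1\geq5$ and
\[
\frac{\ell-1}{2D}<t<\frac{\ell+1}{D}<4\cdot\frac{\ell-1}{2D}.
\]
Hence the possible values of $t$ lie in $[t_0,4t_0)$, where $t_0$ is the least of them, and their reciprocals sum to at most $3$. Each $t$ confines $b$ to an interval of length $2/t$. So a suitable $t$ exists with probability at most $6/D$, and the sets containing both points have total weight at most $6\omega^{-d}/D=1/K$.

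\emph{Independence numbers.} Each $x\in S=S(b,z,\beta)$ arises from exactly one point $u=\beta+by$ with $y\in\bZ^d$, and different points $x$ give different $y$. These $y$ lie in a translate of $[\lceil n/b\rceil]^d$. If some of them form a non-trivial solution, then the corresponding $u$ form a solution in $\Omega^d$. By admissibility, the corresponding $x$ form a non-trivial solution. Thus $\alpha(S)\leq r(n/b)$.

As $[0,b)^d$ has volume $b^d$, we conclude that $R(K)\leq\omega^{-d}\E_b\big[b^dr(n/b)\big]$.
\end{proof}

\begin{corollary}\label{cor:growth}
If $A$ satisfies \eqref{eq:poly}, then $R(K)\lesssim K^\theta r(n)$ for all $n,K\geq1$.
\end{corollary}

\begin{proof}
The set $\Omega=\bZ+[0,1/s)$ is admissible. Indeed, rounding down preserves the order constraints, and it changes the left side of each equation by less than $1$ while making it an integer.

Let $b_0=12s^dK$. If $b_0\leq n$, then for $1\leq b\leq b_0$, Lemma \ref{lem:growth} and \eqref{eq:poly} give
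\[
b^dr(n/b)\lesssim\frac{b^d}{r(b)}\,r(n)\lesssim K^\theta r(n),
\]
and we apply Proposition \ref{prop:rounding}. If $b_0>n$, then $R(K)\leq n^d\lesssim n^\theta r(n)\lesssim K^\theta r(n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
By Corollary \ref{cor:growth}, Theorem \ref{thm:count} applies with $\gamma=(k-1)\theta<1$ and $\rho\lesssim r(n)$. Taking $M=1$ gives (i).

For (ii), take $M=(Q/\log n)^{1/(k+1)}$. In the range of integration we have $M(2/\lambda)^{k-1}\leq(2M)^k$. Since $M^k\log n=Q/M$, Proposition \ref{prop:primes} gives
\[
R\big((2M)^k\big)\leq(1+O(1/M))\,Q^dr(n/Q).
\]
Now $\int_0^1d\lambda/(1+\lambda)=\log2$, and $r(n)\leq Q^dr(n/Q)$ by Lemma \ref{lem:growth}. Hence
\[
\log_2F_A(n)\leq\big(1+O(M^{\gamma-1}\log(2M))\big)\,Q^dr(n/Q).
\]
This proves (ii) with $c=(1-\gamma)/(2k+2)$.
\end{proof}

\subsection{Long progressions}\label{sec:long}
In this subsection $A$ is the system $x_i-2x_{i+1}+x_{i+2}=0$ for $1\leq i\leq k-2$, so that $r=r_k$. All implied constants are absolute. We show that for large $k$, both constants lost in Corollary \ref{cor:growth} are close to $1$. We begin with the admissible set.

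\begin{lemma}\label{lem:omega}
For large $k$ there is an admissible set of density $1-O(1/\log k)$.
\end{lemma}

\begin{proof}
Let $h$ be the largest integer for which $m=\lcm(1,\dots,h)$ is at most $\sqrt k$. Chebyshev's estimate $\lcm(1,\dots,h+1)=e^{O(h)}$ gives $h\gtrsim\log k$. Also $h\leq m\leq k/2$. The set
\[
\Omega=\big\{u\in\bR\colon\{u/m\}\geq2/h\text{ and }\{u\}\geq1/\sqrt k\big\}
\]
has period $m$ and density at least $1-2/h-1/\sqrt k$.

Suppose that $u_i=u_0+iv\in\Omega$ for $0\leq i<k$. By Dirichlet's approximation theorem, there are coprime integers $a,t$ with $1\leq t\leq k$ and $|v/m-a/t|\leq1/(tk)$. For $0\leq i<t$, the number $u_i/m$ is then within $1/k\leq1/(2h)$ of $u_0/m+ia/t$. The latter points form a full coset of $\frac1t\bZ$ modulo $1$. If $t>h$, one of them is at distance less than $1/(2h)$ from $1/h$ modulo $1$. The corresponding $u_i$ has $\{u_i/m\}<2/h$, a contradiction.

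So $t\leq h$, and $t$ divides $m$. Thus $w=ma/t$ is an integer, and $|v-w|\leq m/k\leq1/\sqrt k$. For $0\leq i<k-1$, the integer
\[
\lfloor u_{i+1}\rfloor-\lfloor u_i\rfloor-w=(v-w)-\big(\{u_{i+1}\}-\{u_i\}\big)
\]
has absolute value less than $1/\sqrt k+(1-1/\sqrt k)=1$, so it vanishes. Hence the numbers $\lfloor u_i\rfloor$ form a progression with common difference $w$.
\end{proof}

In place of Lemma \ref{lem:growth} we use the digit construction of Erd\H{o}s and Tur\'an \cite{ET} (see also \cite[Section 2]{FH}). By Bertrand's postulate we may fix a prime $q$ with $k/2<q\leq k$. Define $\theta$ by $q^{-\theta}=1-1/q$, so that $\theta\lesssim1/(k\log k)$.

\begin{lemma}\label{lem:digits}
For integers $1\leq u\leq n$,
\[
\frac{r(u)}{u}\leq(1+O(1/k))\Big(\frac nu\Big)^{\theta}\,\frac{r(n)}{n}.
\]
\end{lemma}

\begin{proof}
If $B\subset[u]$ is $k$-AP-free, then so is $\{q(a-1)+c\colon a\in B,\ 1\leq c\leq q-1\}\subset[qu]$. Indeed, a $k$-AP whose common difference is not divisible by $q$ contains a multiple of $q$, and any other $k$-AP in this set gives one in $B$. Writing $\delta(u)=r(u)/u$, we obtain $\delta(q^ju)\geq q^{-j\theta}\delta(u)$ for all $j\geq0$.

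Take the least $j$ for which $N=q^ju$ is at least $kn$. Then $q^j\leq qkn/u\leq q^3n/u$. Moreover $r(N)\leq\lceil N/n\rceil r(n)$, so $\delta(N)\leq(1+1/k)\delta(n)$. Therefore
\[
\delta(u)\leq q^{3\theta}(n/u)^\theta(1+1/k)\,\delta(n),
\]
and $q^{3\theta}=(1-1/q)^{-3}=1+O(1/k)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:kap_long}]
For each fixed $k$, the function $\eps_k$ is bounded, by \eqref{eq:rankin} and Theorem \ref{thm:all}(i). So we may assume that $k$ exceeds a large absolute constant. We claim that
\begin{equation}\label{eq:Rlong}
R(K)\leq\rho K^\theta\quad\text{for all }K\geq1,\qquad\text{where }\rho=(1+O(1/\log k))\,r(n).
\end{equation}
Let $\omega\geq1/2$ be the density given by Lemma \ref{lem:omega}, and note that $(24k)^\theta=1+O(1/k)$.

Suppose first that $24K\leq n/k$. For $1\leq b\leq24K$, the integer $u=\lceil n/b\rceil$ satisfies $bu\leq(1+1/k)n$ and $n/u\leq b$. So Lemma \ref{lem:digits} gives $b\,r(n/b)\leq(1+O(1/k))b^\theta r(n)$, and \eqref{eq:Rlong} follows from Proposition \ref{prop:rounding}. If instead $n<24kK$, then Lemma \ref{lem:digits} with $u=1$ gives
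\[
R(K)\leq n\leq(1+O(1/k))\,n^\theta r(n)\leq(1+O(1/k))K^\theta r(n).
\]
This proves the claim.

Put $\eta=(k-1)\theta$. Then $\eta\lesssim1/\log k$, so we may assume that $\eta\leq1/2$. Theorem \ref{thm:count} with $\gamma=1/2$ and $M=k$ gives
\[
\log F_k(n)\leq\rho\,k^\theta\int_0^1\Big(\frac2\lambda\Big)^{\eta}\frac{d\lambda}{1+\lambda}+O\Big(\frac{\rho\log k}{\sqrt k}\Big).
\]
The integral is at most
\[
\log2+\int_0^1\big((2/\lambda)^\eta-1\big)\,d\lambda=\log2+\frac{2^\eta}{1-\eta}-1=\log2+O(\eta).
\]
Dividing by $\log2$ completes the proof.
\end{proof}

\section{Bounds for almost all $n$}\label{sec:almost}

Theorem \ref{thm:all}(ii) bounds $\eps_A(n)$ by the drop in the extremal density between the scales $n/Q$ and $n$. These drops telescope when we sum over $n$.

\begin{proof}[Proof of Theorem \ref{thm:average}]
For real $x>0$ put $\phi(x)=\log(x^d/r(x))$. By Lemma \ref{lem:growth},
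\begin{equation}\label{eq:phi}
\phi(x)\leq\phi(y)+O(1)\quad(1\leq x\leq y),\qquad\phi(xy)\leq\phi(x)+\phi(y)+O(1)\quad(x,y\geq1).
\end{equation}
For the first inequality we used $r(y)\leq\lceil y/x\rceil^dr(x)\leq(2y/x)^dr(x)$.

Let $N_2=WN$ and $Q=\lceil(\log N_2)^{1+1/c}\rceil$, where $c$ is given by Theorem \ref{thm:all}(ii). Then $Q\geq2$ and $\log Q\lesssim\log\log N_2$. By Theorem \ref{thm:all}(i), $\eps_A$ is bounded, so the terms with $n\leq Q$ contribute $O(\log Q)$ to the sum. It remains to treat the range $N_1<n\leq N_2$, where $N_1=\max(N,Q)$. We may assume that $N_1<N_2$.

Define
\[
\Delta(x)=\phi(x)-\phi(x/Q)=\log\frac{Q^dr(x/Q)}{r(x)}.
\]
This function is non-negative by Lemma \ref{lem:growth}. As $Q$ is an integer, it is constant on each interval $(n-1,n]$. Since $\eps_A$ is bounded, Theorem \ref{thm:all}(ii) gives
\[
\eps_A(n)\lesssim\log(1+\eps_A(n))\leq\Delta(n)+O(1/\log N_2)\qquad(N_1<n\leq N_2).
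\]
The error term contributes $O(1)$ to the sum. For the main term,
\[
\sum_{N_1<n\leq N_2}\frac{\Delta(n)}{n}\leq\int_{N_1}^{N_2}\big(\phi(x)-\phi(x/Q)\big)\frac{dx}{x}=\int_{1/Q}^1\big(\phi(tN_2)-\phi(tN_1)\big)\frac{dt}{t}.
\]
In the last integral, $1\leq tN_1\leq tN_2\leq WtN_1$. So \eqref{eq:phi} gives $\phi(tN_2)-\phi(tN_1)\leq\phi(W)+O(1)$, and the integral is $O((1+\phi(W))\log Q)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:almost}]
Both hypotheses imply \eqref{eq:poly}. Let $\Sigma(W)=\sum_{n\leq W}\eps_A(n)/n$. Suppose that $\eta$ is a positive, eventually non-increasing function with $\Sigma(W)=o(\eta(W)\log W)$. Then
\[
\sum_{\substack{n\leq W\\ \eps_A(n)>\eta(n)}}\frac1n\leq O(1)+\frac{\Sigma(W)}{\eta(W)}=o(\log W),
\]
so $\eps_A(n)\leq\eta(n)$ on a set of logarithmic density one.

Apply Theorem \ref{thm:average} with $N=1$. In case (i) it gives $\Sigma(W)=o(\log W)$, and we take $\eta$ tending to $0$ sufficiently slowly. In case (ii) it gives $\Sigma(W)\lesssim(\log W)^\kappa\log\log W$, and we take $\eta(n)=(\log n)^{\kappa-1}(\log\log n)^2$ for large $n$.
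\end{proof}

\section{Applications}\label{sec:applications}

\begin{proof}[Proof of Theorems \ref{thm:kap_almost} and \ref{thm:kap_shift}]
By \eqref{eq:rankin}, the system defining $k$-APs satisfies \eqref{eq:poly}. Theorem \ref{thm:kap_almost} follows from \eqref{eq:rankin}, Theorem \ref{thm:average} and Corollary \ref{cor:almost}(ii). The inequality in Theorem \ref{thm:kap_shift} follows from Theorem \ref{thm:all}(ii).

Now suppose that $r_k(n)\sim ne^{-g(\log n)}$, where $g$ is concave on $[L_0,\infty)$. Put $L=\log n$, $Q=\lceil L^2\rceil$ and $L'=\log\lceil n/Q\rceil$. Then $0\leq L-L'\lesssim\log L$, and $g(L')\lesssim\sqrt{L'}$ by \eqref{eq:rankin}. For large $n$, concavity gives
\[
g(L)-g(L')\leq(L-L')\,\frac{g(L')-g(L_0)}{L'-L_0}\lesssim\frac{\log L}{\sqrt L}.
\]
Hence $Q\,r_k(\lceil n/Q\rceil)\leq(1+o(1))r_k(n)$, and so $\eps_k(n)\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:multi}]
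Write $X=\{p_1,\dots,p_k\}$, labelled so that $p_1^j<p_2^j$ for some coordinate $j$. The points $x_1,\dots,x_k$ have the form $x_i=b+\lambda p_i$ with $b\in\bR^d$ and $\lambda\in\bR$ if and only if
\[
(p_2^j-p_1^j)(x_i-x_1)=(x_2^j-x_1^j)(p_i-p_1)\qquad\text{for all }i.
\]
These equations form a system whose trivial solutions are those with $\lambda=0$. Adding the constraint $x_1^j\leq x_2^j$ restricts it to $\lambda\geq0$.

It is proved in \cite[Section 6 and Appendix A]{MOR} that, for $|X|\geq3$, some subset of $[n]^d$ of size at least $n^d\exp(-O(\sqrt{\log n}))$ contains no copy of $X$ of either sign. So Theorem \ref{thm:all}(i) and Corollary \ref{cor:almost} apply to both systems.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:equations}]
In both cases $r(n)\geq n\exp(-O(\sqrt{\log n}))$. For (i) this is Behrend's construction; see \cite{Ruzsa}. For (ii) it is Shapira's theorem \cite{Shapira}, in the form stated in \cite[Section 6]{MOR}. Now apply Corollary \ref{cor:almost}.
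\end{proof}

\section{Concluding remarks}\label{sec:remarks}

The main remaining problem is to remove the exceptional set from Theorem \ref{thm:kap_almost}. By Theorem \ref{thm:kap_shift}, it would be enough to rule out sudden drops in the density $r_k(n)/n$. Some information of this kind is also necessary, as the following blow-up argument shows. It is of the type used for $C_6$-free graphs in \cite{MS}.

\begin{proposition}\label{prop:blowup}
For all $m,n\geq1$ and $k\geq3$ we have $F_k((2m-1)n)\geq F_k(m)^{r_k(n)}$.
\end{proposition}

\begin{proof}
Let $B\subset[n]$ be $k$-AP-free of maximum size, and choose a $k$-AP-free set $B_a\subset[m]$ for each $a\in B$. Consider the set $\{(2m-1)(a-1)+c\colon a\in B,\ c\in B_a\}$. Along a $k$-AP in this set, the second differences of $c$ are multiples of $2m-1$ of absolute value at most $2m-2$, so they vanish. Thus both $a$ and $c$ run through progressions. This forces first $a$ and then $c$ to be constant, a contradiction. Different choices give different sets.
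\end{proof}

Since $F_3(3)=7$, a positive answer to Question \ref{q:CE} would imply $r_3(5n)\geq(\log_27-o(1))r_3(n)$. The product construction gives only $r_3(5n)\geq2r_3(n)$, and we know no proof of the stronger inequality for all large $n$.

The same idea shows that a Behrend-type lower bound cannot by itself exclude exceptional cases. For an abelian group $G$ of odd order, let $r_3(G)$ be the largest size of a subset containing no triple $x,x+v,x+2v$ with $v\neq0$.

\begin{proposition}
There are arbitrarily large abelian groups $G$ of odd order, with a cyclic subgroup of order $|G|^{1-o(1)}$ and with $r_3(G)\geq|G|\exp(-O(\sqrt{\log|G|}))$, that have at least $2^{1.01\,r_3(G)}$ subsets free of $3$-APs.
\end{proposition}

\begin{proof}
Let $N$ be large and odd, and put $G_a=(\bZ/N\bZ)\times\bF_3^a$. Behrend's construction gives $r_3(G_0)\geq N\exp(-O(\sqrt{\log N}))$. Ellenberg and Gijswijt \cite{EG} proved that $r_3(\bF_3^a)\lesssim2.756^a$, so $r_3(G_a)\lesssim2.756^aN$. Hence there is $a\lesssim\sqrt{\log N}$ with $r_3(G_{a+1})<2.77\,r_3(G_a)$.

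Take $G=G_{a+1}=G_a\times\bF_3$. The first two properties hold because $G$ contains $G_0$ with index $\exp(O(\sqrt{\log N}))$. Above each point of a largest $3$-AP-free subset of $G_a$, choose any of the $7$ proper subsets of $\bF_3$. This produces $7^{r_3(G_a)}$ distinct $3$-AP-free subsets of $G$, and $(\log_27)/2.77>1.01$.
\end{proof}

Finally, improving the rate $1/\log k$ in Theorem \ref{thm:kap_long} uniformly in $n$ would have extremal consequences too. For $n=\lfloor2^{k/2}\rfloor$, a union bound shows that at least half of all subsets of $[n]$ are $k$-AP-free. A rate of $o(1/\log k)$ would therefore give $r_k(n)\geq(1-o(1/\log k))n$ for this $n$, which is more than the construction of Erd\H{o}s and Tur\'an provides.

\end{document}
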